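\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{sett}[theorem]{Setting}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\G}{\mathcal{G}}

\title{An optimal stochastic Gronwall inequality and\\
applications to path-dependent growth conditions,\\
maximal inequalities, and recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic Gronwall inequalities bound the moments of a process without
reference to its martingale part. Hudde, Hutzenthaler, and Mazzonetto gave such
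a bound for the moments of order $q<p$ of the supremum of a Lyapunov function of
an It\^o process, under a one-sided growth condition of order $p\geq1$. To our
knowledge the best constant was known only for $p=1$. We determine it for all
$p\in[1,\infty)$ and $q\in(0,p)$. It equals $p/(p-q)$ if $q\geq1$ and is given
by a different explicit formula if $q<1$. We also find the best constant for the
terminal value and the exact bound at the endpoint $q=p$. Moreover, for every
prescribed law of the accumulated inhomogeneity we identify the least upper
bound for the supremum in the increasing convex order. The estimates extend to
processes with jumps and are optimal already for scalar It\^o processes.
\end{abstract}

\tableofcontents

\section{Introduction}

Hudde, Hutzenthaler, and Mazzonetto~\cite{HHM} extended the stochastic Gronwall
inequality of Scheutzow~\cite{Scheutzow} to moments of arbitrary order. They
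consider an It\^o process $dX_t=a_t\,dt+b_t\,dW_t$, a function $V\geq0$ of class
$C^{1,2}$, a number $p\in[1,\infty)$, and adapted processes $\alpha,\beta\geq0$
such that
\begin{equation}\label{eq:growth}
\begin{split}
 (\partial_tV)(t,X_t)+(\partial_xV)(t,X_t)a_t
 &+\tfrac12\operatorname{trace}\big(b_tb_t^*(\operatorname{Hess}_xV)(t,X_t)\big)\\
 &+\tfrac{p-1}{2}\,\tfrac{\|(\partial_xV)(t,X_t)b_t\|_{\HS}^2}{V(t,X_t)}
 \leq\alpha_tV(t,X_t)+\beta_t .
\end{split}
\end{equation}
Put $A_t=\int_0^t\alpha_s\,ds$ and
$\eta_t=V(0,X_0)+\int_0^te^{-A_s}\beta_s\,ds$. The uniform estimate
in~\cite[Theorem 2.4]{HHM} states for $q_3\in(0,p)$ and $q_1,q_2\in(0,\infty]$
with $\frac1{q_1}=\frac1{q_2}+\frac1{q_3}$ that
\begin{equation}\label{eq:HHM}
 \Big\|\sup_{t\in[0,T]}V(t,X_t)\Big\|_{q_1}
 \leq B_{q_3/p}\,\|e^{A_T}\|_{q_2}\|\eta_T\|_{q_3},
 \qquad
 B_r=\Big(1+\tfrac1r\int_{\frac{1-r}{r}}^\infty\tfrac{s^r}{(1+s)^2}\,ds\Big)^{\frac1r}.
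\end{equation}
Here we find the optimal form of this inequality. For $p\in[1,\infty)$ and
$q\in(0,p)$ let
\begin{equation}\label{eq:constants}
 c_{p,q}=q^{-\frac1p}\Big(\frac{p-1}{p-q}\Big)^{\frac{p-1}{p}},
 \qquad
 C_{p,q}=
 \begin{cases}
  \dfrac{p}{p-q}&\text{if }q\geq1,\\[2ex]
  \Big(\dfrac{p}{p-q}\Big)^{\frac1q}c_{p,q}&\text{if }q<1.
 \end{cases}
\end{equation}
We prove the following.
\begin{itemize}
 \item Uniform estimate: For every $q_2$, the best constant in~\eqref{eq:HHM} is
 $C_{p,q_3}$. It is smaller than $B_{q_3/p}$ for all parameters. If
 $1\leq q_3\leq p/2$, for instance, then $C_{p,q_3}\leq2$ whereas
 $B_{q_3/p}\geq2^{p/q_3}$; see Lemma~\ref{l:comparison}.
 \item Marginal estimate: With $V(T,X_T)$ in place of the supremum, the best
 constant is $c_{p,q_3}$. At the endpoint $q_3=p$ the right quantity is the
 Lorentz norm $\int_0^\infty\P(\eta_T>\lambda)^{1/p}\,d\lambda$, with
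 constant~$1$.
 \item Prescribed law: For every law of $\eta_T$ and every nondecreasing convex
 function $\Phi$ we compute the least upper bound for
 $\E[\Phi(\sup_te^{-A_t}V(t,X_t))]$. Without convexity the same formula is
 correct up to a factor of at most $2$, and this factor is optimal; see
 Proposition~\ref{p:law} and Theorem~\ref{thm:optimal}.
 \item Hypotheses: The process $\alpha$ may change sign, and the underlying scalar
 estimates allow jumps. Neither of the restrictions $p\geq1$ and $q_3<p$
 in~\eqref{eq:HHM} can be removed.
\end{itemize}
For the squared Euclidean norm the moment estimates read as follows.

\begin{theorem}[An optimal stochastic Gronwall inequality for It\^o processes]
\label{thm:intro}
Let $d,m\in\N$, $T\in(0,\infty)$, $p\in[2,\infty)$, and let $W$ be an
$m$-dimensional Brownian motion with respect to a normal filtration. Let
$a,b,\alpha,\beta$ be measurable adapted processes with values in $\R^d$,
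$\R^{d\times m}$, $\R$, and $[0,\infty)$ such that a.s.\
$\int_0^T|a_s|+\|b_s\|_{\HS}^2+|\alpha_s|+\beta_s^2\,ds<\infty$. Let
$X_t=X_0+\int_0^ta_s\,ds+\int_0^tb_s\,dW_s$ be continuous and adapted, and assume
that a.s.\ it holds for almost all $t\in[0,T]$ that
\begin{equation}
 \langle X_t,a_t\rangle+\tfrac12\|b_t\|_{\HS}^2
 +\tfrac{p-2}{2}\tfrac{|b_t^*X_t|^2}{|X_t|^2}
 \leq\alpha_t|X_t|^2+\tfrac12\beta_t^2 .
\end{equation}
Put $A_t=\int_0^t\alpha_s\,ds$ and
$\Gamma=(|X_0|^2+\int_0^Te^{-2A_s}\beta_s^2\,ds)^{1/2}$. Let $q_3\in(0,p)$ and
$q_1,q_2\in(0,\infty]$ satisfy $\frac1{q_1}=\frac1{q_2}+\frac1{q_3}$. Then
\begin{enumerate}[(i)]
 \item it holds that
 \begin{equation}
  \big\||X_T|\big\|_{q_1}\leq\sqrt{c_{p/2,\,q_3/2}}\;\|e^{A_T}\|_{q_2}\|\Gamma\|_{q_3},
 \end{equation}
 \item it holds that
 \begin{equation}
  \Big\|\sup_{t\in[0,T]}|X_t|\Big\|_{q_1}
  \leq\sqrt{C_{p/2,\,q_3/2}}\;\Big\|\sup_{t\in[0,T]}e^{A_t}\Big\|_{q_2}\|\Gamma\|_{q_3},
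 \end{equation}
 where the constant equals $\sqrt{p/(p-q_3)}$ if $q_3\geq2$, and
 \item for every choice of $T,p,q_1,q_2,q_3$ both constants are best possible,
 even if $d=m=1$, $X_0=0$, and $\alpha\geq0$.
\end{enumerate}
\end{theorem}

\noindent
Our main results are Theorem~\ref{thm:main}, which treats general Lyapunov
functions on Hilbert spaces, and its converse Theorem~\ref{thm:optimal}.
Theorem~\ref{thm:intro} is their special case $V(t,x)=|x|^2$, with
$p/2$, $q_i/2$, $2\alpha$, $\beta^2$ in place of $p$, $q_i$, $\alpha$, $\beta$.

The closest earlier work concerns the case $p=1$ of~\eqref{eq:growth}, which is
governed by the domination inequality of Lenglart~\cite{Lenglart}. The constant
$C_{1,q}=q^{-1}(1-q)^{-1/q}$ appears in Revuz and
Yor~\cite[Exercise IV.4.30]{RY}. Geiss and Scheutzow~\cite{GS} proved that it is
sharp and obtained the sharp constant $c_{1,q}=1/q$ (see also Wang~\cite{Wang}).
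Geiss~\cite[Corollary 5.4]{Geiss} derived the corresponding sharp stochastic
Gronwall inequality, improving on~\cite{Scheutzow,XZ}. So the two constants are
not new for $p=1$. For $p>1$ one can apply these results to $V^p$, but the
dominating process then involves $V^{p-1}\beta$, and removing $V$ from it by
Young's or H\"older's inequality loses sharpness. The extensions of~\cite{HHM} to
path-dependent conditions by Hutzenthaler and Nguyen~\cite{HN} and to jumps by
Hue, Tran, and Ngo~\cite[Lemma 2.3]{HTN} do not address optimal constants.

We argue differently. We use $\eta$ as a clock and dominate $e^{-A}V$ by a
superposition of processes whose $p$-th powers are supermartingales, one for each
level of $\eta$. Section~\ref{sec:upper} derives the upper bounds, and
Section~\ref{sec:optimal} proves their optimality. The uniform estimates
in~\cite[Section 3]{HHM} which are deduced from~\eqref{eq:HHM} inherit the smaller
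constant. Section~\ref{sec:appl} contains three further applications:
\begin{enumerate}[(i)]
 \item growth conditions with a running supremum (Subsection~\ref{ssec:path}),
 \item a Burkholder--Davis--Gundy inequality in Hilbert spaces with the constant
 $\sqrt q+\sqrt{q-1}$ (Subsection~\ref{ssec:BDG}),
 \item an optimal inequality in discrete time (Subsection~\ref{ssec:discrete}).
\end{enumerate}

\subsection{Notation}

We write $\|\cdot\|_q$, $q\in(0,\infty]$, for the (quasi-)norm of $L^q(\P)$,
$\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\Leb$ for Lebesgue measure
on $(0,1)$. We use the conventions $0^0=1$, $0/0=0$, $0\cdot\infty=0$, and
$x/0=\infty$ for $x>0$. Stopping times take values in $[0,T]$, and localizing
sequences are a.s.\ eventually equal to $T$. By $\mathcal I$ we denote the set of
continuous nondecreasing functions $\Phi\colon[0,\infty)\to[0,\infty)$.

Given $p\in[1,\infty)$ and a probability measure $\mu$ on $[0,\infty)$, we define
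for $\lambda\geq0$ and $u>0$
\begin{equation}\label{eq:Psi}
\begin{gathered}
 G(\lambda)=\mu((\lambda,\infty)),\qquad
 g(u)=\inf\{\lambda\geq0\colon G(\lambda)\leq u\},\\
 \Psi(u)=u^{-1/p}\int_0^{g(u)}G(\lambda)^{1/p}\,d\lambda .
\end{gathered}
\end{equation}
Then $\lambda<g(u)$ if and only if $u<G(\lambda)$. The functions $g$ and $\Psi$
are nonincreasing and vanish on $[1,\infty)$, and $g$ has law $\mu$ under $\Leb$.

\section{An optimal stochastic Gronwall--Lyapunov inequality}\label{sec:upper}

We first study the scalar integral inequality~\eqref{eq:Z} below.
Lemma~\ref{l:super} provides the superposition, and Propositions~\ref{p:law}
and~\ref{p:moments} contain the estimates. Theorem~\ref{thm:main} then transfers
them to It\^o processes.

\begin{sett}\label{s:scalar}
Let $T\in(0,\infty)$, $p\in[1,\infty)$, and let $(\Omega,\mathcal F,\P)$ carry a
normal filtration $(\mathbb F_t)_{t\in[0,T]}$. Let $Z\geq0$ be an adapted c\`adl\`ag
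process, let $\eta\geq0$ be an adapted, continuous, nondecreasing process, and let
$M$ be a c\`adl\`ag local martingale with $M_0=0$. Assume that a.s.\ it holds for
all $t\in[0,T]$ that
\begin{equation}\label{eq:Z}
 Z_t^p\leq\eta_0^p+p\int_0^tZ_s^{p-1}\,d\eta_s+M_t .
\end{equation}
Put $Z^*=\sup_{t\in[0,T]}Z_t$, let $\mu$ be the law of $\eta_T$, and let
$G,g,\Psi$ be given by~\eqref{eq:Psi}.
\end{sett}

In this setting we use, for $\eps\in(0,\infty)$, the regularized processes
\begin{equation}\label{eq:reg}
 \bar\eta_t=\eta_t+\eps,\qquad
 Y_t=\bar\eta_0^p+p\int_0^tZ_s^{p-1}\,d\eta_s+M_t,\qquad
 \bar Z_t=Y_t^{1/p}.
\end{equation}
By~\eqref{eq:Z} we have $Y\geq Z^p+\eps^p$. Hence $\bar Z\geq\max\{Z,\eps\}$, and
$\bar Z_0=\bar\eta_0$. For $\lambda\geq0$ we set
\begin{equation}\label{eq:rho}
 \rho_\lambda=\inf\big(\{t\in[0,T]\colon\bar\eta_t>\lambda\}\cup\{T\}\big),
 \qquad
 \bar G(\lambda)=\P(\bar\eta_T>\lambda)=\P(\rho_\lambda<T).
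\end{equation}
Thus $\bar G=1$ on $[0,\eps)$ and $\bar G(\lambda+\eps)=G(\lambda)$.

We also need a change of variables. Let $R\colon[0,T]\to(0,\infty)$ be
nondecreasing and right-continuous, let
$\kappa_x=\inf(\{s\colon R_s>x\}\cup\{T\})$, let $\phi\in C^1((0,\infty))$, and
let $f$ be bounded and Borel measurable. Then
\begin{equation}\label{eq:cov}
 \int_{(0,t]}f_s\,d\phi(R_s)=\int_{R_0}^{R_t}f_{\kappa_x}\phi'(x)\,dx,
 \qquad t\in[0,T],
\end{equation}
because both sides agree for the functions $f=\1_{(0,s]}$.

\subsection{An almost sure superposition estimate}

The next lemma is a form of the classical variation of constants formula. Its
integrating factor is built from the process itself.

\begin{lemma}[Superposition]\label{l:super}
Assume Setting~\ref{s:scalar} and let $\eps\in(0,\infty)$. Then there is a jointly
measurable family of nonnegative c\`adl\`ag processes $N^\lambda$,
$\lambda\in[0,\infty)$, such that
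\begin{enumerate}[(i)]
 \item a.s.\ it holds for all $t\in[0,T]$ that
 $Z_t\leq\int_0^{\bar\eta_t}N_t^\lambda\,d\lambda$,
 \item it holds for all $\lambda\geq0$ and all stopping times $\sigma$ that
 $\E[(N_\sigma^\lambda)^p]\leq\bar G(\lambda)$, and
 \item it holds for all $\lambda\geq0$ and $x>0$ that
 $\P(\sup_tN_t^\lambda>x)\leq\bar G(\lambda)\min\{1,x^{-p}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
 \Lambda_t=\int_0^t\frac{d\eta_s}{\bar Z_s},\qquad
 N_t=\bar Z_te^{-\Lambda_t},\qquad
 N_t^\lambda=\1_{\{\rho_\lambda<T\}}\frac{N_t}{N_{t\wedge\rho_\lambda}} .
\]
The process $\Lambda$ is finite and continuous, and the paths of $N$ are bounded
away from $0$. We have $N_0=\bar\eta_0$, and $\rho_\lambda=0$ for
$\lambda<\bar\eta_0$. The chain rule and~\eqref{eq:cov} therefore give
\[
 e^{\Lambda_t}=1+\int_0^t\frac{d\eta_s}{N_s}
 =\int_0^{\bar\eta_t}\frac{d\lambda}{N_{\rho_\lambda}} .
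\]
For $\lambda<\bar\eta_t$ we have $\rho_\lambda\leq t$ and $\rho_\lambda<T$.
Multiplying by $N_t$ thus yields
$\bar Z_t=\int_0^{\bar\eta_t}N_t^\lambda\,d\lambda$, which implies item~(i).

The product rule applied to $N^p=Ye^{-p\Lambda}$ shows that
\[
 dN_t^p=e^{-p\Lambda_t}\,dM_t
 -pe^{-p\Lambda_t}\big(\bar Z_t^{p-1}-Z_t^{p-1}\big)\,d\eta_t .
\]
Since $p\geq1$, we have $\bar Z^{p-1}\geq Z^{p-1}$. Hence, for fixed $\lambda$,
\[
 \Big(\frac{N_t}{N_{t\wedge\rho_\lambda}}\Big)^p
 \leq L_t:=1+\int_0^t\1_{(\rho_\lambda,T]}(s)\,
 N_{\rho_\lambda}^{-p}\,e^{-p\Lambda_s}\,dM_s .
\]
The integrand is predictable and locally bounded. So $L$ is a nonnegative local
martingale, and $\E[L_\sigma]\leq1$. As $L\equiv1$ on $\{\rho_\lambda=T\}$, it
follows that $\E[\1_{\{\rho_\lambda<T\}}L_\sigma]\leq\P(\rho_\lambda<T)$. This is
item~(ii).

Item~(iii) is clear for $x\leq1$. For $x>1$ it follows from item~(ii), with
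$\sigma$ the first time at which $N_t/N_{t\wedge\rho_\lambda}$ exceeds $x$ (and
$\sigma=T$ if there is no such time). Lemma~\ref{l:super} is proved.
\end{proof}

\subsection{Estimates for a prescribed law of the inhomogeneity}

Item~(iii) of the next proposition plays the role which the Hardy--Littlewood
transform plays for martingale maxima in Blackwell and Dubins~\cite{BD}. Its proof
uses the familiar principle that a sum with given marginals is largest in the
convex order when the summands are comonotone; cf.\ Meilijson and
N\'adas~\cite{MN}. Item~(i) is an analog of the marginal estimate
in~\cite[Theorem 2.4]{HHM} with $\eta$ as the clock. For $p=1$,
inequality~\eqref{eq:tail} below is a version of Lenglart's tail
estimate~\cite{Lenglart}.

\begin{prop}\label{p:law}
Assume Setting~\ref{s:scalar}. Then
\begin{enumerate}[(i)]
 \item it holds that
 \begin{equation}\label{eq:endpoint}
  \max\Big\{\|Z_T\|_p,\ \sup_{x>0}x\,\P(Z^*>x)^{1/p}\Big\}
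  \leq\int_0^\infty G(\lambda)^{1/p}\,d\lambda,
 \end{equation}
 \item it holds for all $x>0$ and $\Phi\in\mathcal I$ that
 \begin{equation}\label{eq:two}
  \P(Z^*>x)\leq2\Leb(\Psi>x),\qquad
  \E[\Phi(Z^*)]\leq2\int_0^1\Phi(\Psi(u))\,du,
 \end{equation}
 and
 \item it holds for all convex $\Phi\in\mathcal I$ that
 \begin{equation}\label{eq:icx}
  \E[\Phi(Z^*)]\leq\int_0^1\Phi(\Psi(u))\,du .
 \end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be a stopping time and let $k\in[0,\infty]$. Lemma~\ref{l:super} and
Minkowski's integral inequality show for every $\eps>0$ that
\[
 \big\|Z_\sigma\1_{\{\eta_T\leq k\}}\big\|_p
 \leq\int_0^{k+\eps}\|N_\sigma^\lambda\|_p\,d\lambda
 \leq\eps+\int_0^kG(\lambda)^{1/p}\,d\lambda .
\]
We let $\eps\to0$. The choice $\sigma=T$, $k=\infty$ gives the bound for
$\|Z_T\|_p$. If instead $\sigma=\inf(\{t\colon Z_t>x\}\cup\{T\})$, then
$Z_\sigma\geq x$ on $\{Z^*>x\}$, and we obtain
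\begin{equation}\label{eq:tail}
 \P(Z^*>x)\leq\P(\eta_T>k)+x^{-p}\Big(\int_0^kG(\lambda)^{1/p}\,d\lambda\Big)^p .
\end{equation}
With $k=\infty$ this finishes item~(i).

Next let $u\in(0,1)$ satisfy $u>\Leb(\Psi>x)$. Then $\Psi(u)\leq x$, because
$\Psi$ is nonincreasing. So~\eqref{eq:tail} with $k=g(u)$ gives
$\P(Z^*>x)\leq u+u\,\Psi(u)^px^{-p}\leq2u$. Taking the infimum over $u$ proves the
first inequality in~\eqref{eq:two}; it is trivial if no such $u$ exists. The second
one follows by integration with respect to $d\Phi(x)$.

For item~(iii) we claim that every event $E$ with $w=\P(E)>0$ satisfies
\begin{equation}\label{eq:event}
 \E[Z^*\1_E]\leq\int_0^w\Psi(u)\,du .
\end{equation}
Suppose first that $p=1$. If $\eta_T=0$ a.s., then $Z^*=0$ a.s.\ by item~(i).
Otherwise $u\Psi(u)$ is bounded away from zero near $u=0$, and the right-hand side
of~\eqref{eq:event} is infinite. Now let $p>1$ and $\eps>0$, and put
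\[
 \psi_\lambda(u)=\1_{\{u<\bar G(\lambda)\}}\big(\bar G(\lambda)/u\big)^{1/p},
 \qquad u\in(0,1).
\]
This function is nonincreasing in $u$, and
$\Leb(\psi_\lambda>x)=\bar G(\lambda)\min\{1,x^{-p}\}$. Hence
Lemma~\ref{l:super}(iii) implies that
\[
 \E\Big[\1_E\sup_tN_t^\lambda\Big]
 \leq\int_0^\infty\min\{w,\Leb(\psi_\lambda>x)\}\,dx
 =\int_0^w\psi_\lambda(u)\,du .
\]
Moreover $\int_0^\infty\psi_\lambda(u)\,d\lambda=\Psi(u)+\eps u^{-1/p}$. By
Lemma~\ref{l:super}(i) and Tonelli's theorem,
$\E[Z^*\1_E]\leq\int_0^w\Psi(u)\,du+\eps\frac{p}{p-1}$. Letting $\eps\to0$
proves~\eqref{eq:event}.

Applying~\eqref{eq:event} to $E=\{Z^*>x\}$ gives
$\E[(Z^*-x)^+]\leq\int_0^1(\Psi(u)-x)^+\,du$ for all $x\geq0$. Every convex
$\Phi\in\mathcal I$ can be written as
$\Phi(z)=\Phi(0)+\int_{[0,\infty)}(z-x)^+\,\nu(dx)$ with a measure $\nu$. This
yields~\eqref{eq:icx}, and Proposition~\ref{p:law} is proved.
\end{proof}

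\subsection{Moment estimates}

For $q\geq1$ the uniform estimate below follows from~\eqref{eq:icx} and Hardy's
inequality. For $q<1$ we use a function of Az\'ema--Yor type~\cite{AY}, in which the
running maximum is raised to at least a multiple of $\bar\eta$. This corresponds
to the comparison of two levels in the proof of Lenglart's inequality.

\begin{prop}\label{p:moments}
Assume Setting~\ref{s:scalar} and let $q\in(0,p)$. Then
\begin{equation}
 \|Z_T\|_q\leq c_{p,q}\|\eta_T\|_q
 \qquad\text{and}\qquad
 \|Z^*\|_q\leq C_{p,q}\|\eta_T\|_q .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|\eta_T\|_q<\infty$. Then $\|\bar\eta_T\|_q\to\|\eta_T\|_q$ as
$\eps\to0$, so it is enough to obtain bounds in terms of $\|\bar\eta_T\|_q$ for
every $\eps>0$.

\emph{Step 1: the marginal estimate.} Put
$Q=\int_0^\infty\lambda^{q-1}(N_T^\lambda)^p\,d\lambda$. By
Lemma~\ref{l:super}(ii),
$\E[Q]\leq\int_0^\infty\lambda^{q-1}\bar G(\lambda)\,d\lambda
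=\frac1q\E[\bar\eta_T^q]$. If $p>1$, then Lemma~\ref{l:super}(i) and H\"older's
inequality give
\[
 Z_T^p\leq\Big(\int_0^{\bar\eta_T}\lambda^{\frac{1-q}{p-1}}\,d\lambda\Big)^{p-1}Q
 =\Big(\frac{p-1}{p-q}\Big)^{p-1}\bar\eta_T^{\,p-q}\,Q .
\]
For $p=1$ the resulting bound $Z_T\leq\bar\eta_T^{1-q}Q$ holds as well, since then
$q<1$. A second application of H\"older's inequality yields
\[
 \E[Z_T^q]\leq\Big(\frac{p-1}{p-q}\Big)^{\frac{(p-1)q}{p}}
 \big(\E[\bar\eta_T^q]\big)^{1-\frac qp}\big(\E[Q]\big)^{\frac qp}
 \leq c_{p,q}^q\,\E[\bar\eta_T^q].
\]
This proves the marginal estimate. The example $Z=\eta=1$, $M=0$ shows in
particular that $c_{p,q}\geq1$.

\emph{Step 2: the uniform estimate for $q\geq1$.} We insert
$G(\lambda)^{1/p}=\frac1p\int_0^\infty v^{1/p-1}\1_{\{\lambda<g(v)\}}\,dv$
into~\eqref{eq:Psi} and obtain
\[
 \Psi(u)=\frac{u^{-1/p}}{p}\int_0^\infty v^{\frac1p-1}\min\{g(u),g(v)\}\,dv
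 =g(u)+\frac1p\int_1^\infty s^{\frac1p-1}g(su)\,ds .
\]
For $s\geq1$ the function $u\mapsto g(su)$ has norm $s^{-1/q}\|\eta_T\|_q$ in
$L^q(\Leb)$. So~\eqref{eq:icx} with $\Phi(z)=z^q$ and Minkowski's inequality give
\[
 \|Z^*\|_q\leq\|\Psi\|_{L^q(\Leb)}
 \leq\Big(1+\frac1p\int_1^\infty s^{\frac1p-\frac1q-1}\,ds\Big)\|\eta_T\|_q
 =\frac{p}{p-q}\|\eta_T\|_q .
\]

\emph{Step 3: the uniform estimate for $q<1$.} Put $\theta=c_{p,q}\geq1$ and
\[
 R_t=\max\Big\{\sup_{s\leq t}\bar Z_s,\ \theta\bar\eta_t\Big\},\qquad
 v_t=\frac{\bar Z_t}{R_t}\in(0,1],\qquad
 F_t=R_t^q+\frac{q}{p-q}\,Y_tR_t^{q-p}.
\]
The process $R$ is adapted, nondecreasing, and right-continuous, and
$R_0=\theta\bar\eta_0\geq\eps$. Since $R^{q-p}$ has finite variation, the product
rule reads $d(YR^{q-p})_s=R_{s-}^{q-p}\,dY_s+Y_s\,dR_s^{q-p}$. With $\kappa_x$ as
in~\eqref{eq:cov} this gives
\begin{equation}\label{eq:F}
 F_t=F_0+\widetilde M_t
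 +\frac{pq}{p-q}\int_0^tR_s^{q-p}Z_s^{p-1}\,d\eta_s
 +q\int_{R_0}^{R_t}x^{q-1}\Big(1-\frac{Y_{\kappa_x}}{x^p}\Big)dx,
\end{equation}
where $\widetilde M_t=\frac{q}{p-q}\int_0^tR_{s-}^{q-p}\,dM_s$ is a local
martingale. We estimate the other three terms on the right.

First, $\theta\geq1$ implies that
\begin{equation}\label{eq:F1}
 F_0=\theta^q\bar\eta_0^q\Big(1+\frac{q}{p-q}\theta^{-p}\Big)
 \leq\frac{p}{p-q}\theta^q\bar\eta_0^q=C_{p,q}^q\bar\eta_0^q .
\end{equation}
Second, $Z\leq\bar Z$, $R\geq\theta\bar\eta$, and $q<1$ imply that
\begin{equation}\label{eq:F2}
 R_s^{q-p}Z_s^{p-1}\leq R_s^{q-1}v_s^{p-1}\leq(\theta\bar\eta_s)^{q-1}v_s^{p-1}.
\end{equation}
Third, we claim for all $x\in(R_0,R_t)$ that
\begin{equation}\label{eq:claim}
 1-\frac{Y_{\kappa_x}}{x^p}
 \leq\1_{\{x\leq\theta\bar\eta_t\}}\big(1-v_{\rho_{x/\theta}}^p\big).
\end{equation}
This is clear if $\bar Z_{\kappa_x}\geq x$. Suppose that $\bar Z_{\kappa_x}<x$. The
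definition of $\kappa_x$ and right-continuity give a $\delta>0$ such that
$\bar Z\leq x$ on $[0,(\kappa_x+\delta)\wedge T]$. On this interval $R_s>x$ is
equivalent to $\theta\bar\eta_s>x$. Hence $\kappa_x=\rho_{x/\theta}$, and continuity
of $\bar\eta$ gives $\theta\bar\eta_{\kappa_x}=x=R_{\kappa_x}$. Since
$\kappa_x\leq t$, we have $x\leq\theta\bar\eta_t$, and~\eqref{eq:claim} holds with
equality. Now~\eqref{eq:claim}, the substitution $x=\theta\lambda$,
and~\eqref{eq:cov} show that
\begin{equation}\label{eq:F3}
 q\int_{R_0}^{R_t}x^{q-1}\Big(1-\frac{Y_{\kappa_x}}{x^p}\Big)dx
 \leq q\theta^q\int_0^t\bar\eta_s^{q-1}(1-v_s^p)\,d\eta_s .
\end{equation}

Inserting \eqref{eq:F1}, \eqref{eq:F2}, and~\eqref{eq:F3} into~\eqref{eq:F} yields
\[
 F_t\leq C_{p,q}^q\bar\eta_0^q+\widetilde M_t
 +q\theta^q\int_0^t\bar\eta_s^{q-1}
 \Big(1+\frac{p\,v_s^{p-1}}{(p-q)\theta}-v_s^p\Big)d\eta_s .
\]
For $y>0$ we have $\max_{v\geq0}(pyv^{p-1}-v^p)=(p-1)^{p-1}y^p$. For
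$y=\frac1{(p-q)\theta}$ this maximum equals $\frac{q}{p-q}$, by the definition of
$\theta$. The bracket is therefore at most $\frac{p}{p-q}$, so that
\[
 0\leq R_t^q\leq F_t\leq C_{p,q}^q\bar\eta_t^q+\widetilde M_t .
\]
In particular $\widetilde M$ is bounded below by an integrable random variable, and
hence $\E[\widetilde M_T]\leq0$. We conclude that
$\E[(Z^*)^q]\leq\E[R_T^q]\leq C_{p,q}^q\E[\bar\eta_T^q]$.
Proposition~\ref{p:moments} is proved.
\end{proof}

\subsection{The inequality for Lyapunov functions of It\^o processes}

The following setting is that of~\cite[Theorem 2.4]{HHM}, except that $\alpha$ may
be negative. Requiring $\beta$ to be pathwise integrable is no restriction, since
the moment bounds are trivial otherwise.

\begin{sett}\label{s:Ito}
Let $H,U$ be separable real Hilbert spaces, let $O\subseteq H$ be open, let
$T\in(0,\infty)$, $p\in[1,\infty)$, and let $V\in C^{1,2}([0,T]\times O,[0,\infty))$.
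Let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration,
and let $\tau$ be a stopping time. Let $X,a,b,\alpha,\beta$ be measurable adapted
processes with values in $O$, $H$, $\HS(U,H)$, $\R$, and $[0,\infty)$. Assume that
$X$ is continuous and that a.s.
\begin{gather*}
 \int_0^\tau\|a_s\|_H+\|b_s\|_{\HS}^2+|\alpha_s|+\beta_s\,ds<\infty,\\
 X_{t\wedge\tau}=X_0+\int_0^{t\wedge\tau}a_s\,ds+\int_0^{t\wedge\tau}b_s\,dW_s
 \quad\text{for all }t\in[0,T],
\end{gather*}
and~\eqref{eq:growth} holds for almost all $t\in[0,\tau]$. Put
\[
 A_t=\int_0^{t\wedge\tau}\!\alpha_s\,ds,\quad
 Z_t=e^{-A_t}V(t\wedge\tau,X_{t\wedge\tau}),\quad
 \eta_t=V(0,X_0)+\int_0^{t\wedge\tau}\!e^{-A_s}\beta_s\,ds .
\]
\end{sett}

\begin{theorem}[An optimal stochastic Gronwall--Lyapunov inequality]\label{thm:main}
Assume Setting~\ref{s:Ito}. Let $q_3\in(0,p)$ and $q_1,q_2\in(0,\infty]$ satisfy
$\frac1{q_1}=\frac1{q_2}+\frac1{q_3}$. Then
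\begin{enumerate}[(i)]
 \item the processes $Z$ and $\eta$ are as in Setting~\ref{s:scalar} for a suitable
 $M$, so that \eqref{eq:endpoint}, \eqref{eq:two}, and~\eqref{eq:icx} hold,
 \item it holds that
 \begin{equation}\label{eq:main.marginal}
  \|V(\tau,X_\tau)\|_{q_1}\leq c_{p,q_3}\,\|e^{A_\tau}\|_{q_2}\,\|\eta_\tau\|_{q_3},
 \end{equation}
 and
 \item it holds that
 \begin{equation}\label{eq:main.uniform}
  \Big\|\sup_{t\in[0,\tau]}V(t,X_t)\Big\|_{q_1}
  \leq C_{p,q_3}\,\Big\|\sup_{t\in[0,\tau]}e^{A_t}\Big\|_{q_2}\,\|\eta_\tau\|_{q_3}.
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By It\^o's formula, $dZ_t=m_t\,dt+\varsigma_t\,dW_t$. Here $m$ and $\varsigma$ vanish
after $\tau$, and on $[0,\tau]$, with $V$ and its derivatives evaluated at
$(t,X_t)$,
\[
 m_t=e^{-A_t}\Big(\partial_tV+(\partial_xV)a_t
 +\tfrac12\operatorname{trace}(b_tb_t^*\operatorname{Hess}_xV)-\alpha_tV\Big),
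 \qquad\varsigma_t=e^{-A_t}(\partial_xV)b_t .
\]
For $\eps>0$, condition~\eqref{eq:growth} implies for almost all $t\in[0,\tau]$ that
\[
 m_t+\frac{p-1}{2}\,\frac{\|\varsigma_t\|_{\HS}^2}{\eps+Z_t}\leq e^{-A_t}\beta_t .
\]
As in~\cite{HHM}, we apply It\^o's formula once more and get
\[
 (\eps+Z_t)^p\leq(\eps+\eta_0)^p+p\int_0^t(\eps+Z_s)^{p-1}\,d\eta_s
 +p\int_0^t(\eps+Z_s)^{p-1}\varsigma_s\,dW_s .
\]
Let $\eps\to0$. Dominated convergence for Lebesgue and for stochastic integrals,
together with path continuity, gives~\eqref{eq:Z} with
$M_t=p\int_0^tZ_s^{p-1}\varsigma_s\,dW_s$. This proves item~(i).

We have $\eta_T=\eta_\tau$, $V(\tau,X_\tau)=e^{A_\tau}Z_T$, and
$\sup_{t\leq\tau}V(t,X_t)\leq Z^*\sup_{t\leq\tau}e^{A_t}$. Items~(ii) and~(iii) thus
follow from H\"older's inequality and Proposition~\ref{p:moments} with $q=q_3$.
Theorem~\ref{thm:main} is proved.
\end{proof}

The next lemma shows that~\eqref{eq:main.uniform} strictly
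improves~\eqref{eq:HHM} for all parameters. We have not used~\eqref{eq:HHM}, so this
also gives an independent proof of it.\footnote{In the proof of~\eqref{eq:HHM} in
the arXiv version of~\cite{HHM}, a factor $p$ in front of $\beta$ appears to be lost
when the supremum is taken out of the time integral. By Lemma~\ref{l:comparison}
the estimate is correct as stated.}

\begin{lemma}[Comparison of the constants]\label{l:comparison}
Let $p\in[1,\infty)$, $q\in(0,p)$, and $r=q/p$. Then
$C_{p,q}\leq r^{-1}(1-r)^{-1/r}<B_r$. If $r\leq\frac12$, then $B_r\geq2^{1/r}$.
\end{lemma}

\begin{proof}
The substitution $u=1/(1+s)$ gives
\[
 B_r^r=\frac1r\int_0^r\frac{u^r+(1-u)^r}{u^r}\,du
 >\frac1r\int_0^ru^{-r}\,du=\frac{r^{-r}}{1-r}.
\]
If $r\leq\frac12$, then the first integrand is at least $2$. It remains to bound
$C_{p,q}$. For $q\geq1$ we have $C_{p,q}=(1-r)^{-1}$ and the bound is clear. For
$q<1$ let $\mathsf h(x)=-x\log x-(1-x)\log(1-x)\geq0$, $x\in[0,1]$. Inserting $q=rp$
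into~\eqref{eq:constants} gives
\[
 \log C_{p,q}=-\log(1-r)+\frac{\mathsf h(r)}{pr}-\mathsf h\Big(\frac1p\Big)
 \leq-\log(1-r)+\frac{\mathsf h(r)}{r}=\log\big(r^{-1}(1-r)^{-1/r}\big).
\]
Lemma~\ref{l:comparison} is proved.
\end{proof}

\section{Optimality of the stochastic Gronwall--Lyapunov inequality}
\label{sec:optimal}

Fix $T\in(0,\infty)$. A \emph{scalar example of order $p$} is an instance of
Setting~\ref{s:Ito} with $H=U=O=\R$, $V(t,x)=x^2$, $\tau=T$, $X_0=0$, and
$\alpha\geq0$. This notion makes sense for every $p\in(0,\infty)$. We construct
nearly extremal sequences in discrete time and embed them into scalar examples.

\subsection{Embedding of chains into It\^o processes}

\begin{sett}[Chains]\label{s:chain}
Let $p\in(0,\infty)$, $n\in\N$, let $\zeta_1,\dots,\zeta_n$ be independent and
uniformly distributed on $(0,1)$, and let $\G_k=\sigma(\zeta_1,\dots,\zeta_k)$. For
$k\in\{1,\dots,n\}$ let $\delta_k$ be $\G_{k-1}$-measurable with values in
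$[0,\infty)$, and let $\xi_k$ be $\G_k$-measurable with finitely many values in
$(0,\infty)$ and $\E[\xi_k^p\mid\G_{k-1}]=1$. Put $z_0=h_0=0$ and
\[
 z_k=(z_{k-1}+\delta_k)\xi_k,\qquad h_k=h_{k-1}+\delta_k,\qquad
 z_k^*=\max_{j\leq k}z_j .
\]
\end{sett}

\begin{lemma}[Embedding]\label{l:embed}
Assume Setting~\ref{s:chain} and let $0=\gamma_0\leq\gamma_1\leq\dots\leq\gamma_n$ be
real-valued and adapted to $(\G_k)$. Then there is a scalar example of order $p$,
on a space which carries a copy of $(\zeta_1,\dots,\zeta_n)$, such that
$(Z_{kT/n},\eta_{kT/n},A_{kT/n})=(z_k,h_k,\gamma_k)$ for all $k\in\{0,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $W$ be a real Brownian motion with its augmented filtration $(\mathbb F_t)$.
Divide $[(k-1)T/n,kT/n]$ into three consecutive intervals $I_k^1,I_k^2,I_k^3$ of
equal length, and realize $\zeta_k$ as a function of the increment of $W$ over
$I_k^2$.

Let $\eta$ increase linearly from $h_{k-1}$ to $h_k$ on $I_k^1$, let $A$ increase
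linearly from $\gamma_{k-1}$ to $\gamma_k$ on $I_k^3$, and let both be constant on
the remaining intervals. On $I_k^2$ the martingale $D_t=\E[\xi_k^p\mid\mathbb F_t]$
runs from $1$ to $\xi_k^p$ and is bounded away from $0$. By martingale
representation it satisfies $dD_t=D_t\varphi_t\,dW_t$ for a square-integrable
process $\varphi$. Put
\[
 Z_t=\begin{cases}
  z_{k-1}+\eta_t-h_{k-1}&\text{on }I_k^1,\\
  (z_{k-1}+\delta_k)D_t^{1/p}&\text{on }I_k^2,\\
  z_k&\text{on }I_k^3,
 \end{cases}
 \qquad X_t=(e^{A_t}Z_t)^{1/2},\quad\alpha_t=A_t',\quad\beta_t=e^{A_t}\eta_t' .
\]
All these processes are adapted, and $X$ is continuous.

On $I_k^1$ and $I_k^3$ the process $X$ is absolutely continuous. With $a=X'$ and
$b=0$ we have $2Xa=\alpha X^2+\beta$ almost everywhere, which
is~\eqref{eq:growth}. On $I_k^2$, It\^o's formula gives
$a=\frac{1-2p}{8p^2}X\varphi^2$ and $b=\frac1{2p}X\varphi$. The left-hand side
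of~\eqref{eq:growth} is then $2Xa+(2p-1)b^2=0$. Lemma~\ref{l:embed} is proved.
\end{proof}

\subsection{Lower bounds}

Steps~4 and~5 of the following proof adapt an idea of Geiss and
Scheutzow~\cite{GS} for $p=1$: the inhomogeneity grows geometrically at a critical
survival rate, and a final martingale phase enlarges the supremum. In their example
the process waits at zero. For $p>1$ it has to be held at the level
$\frac{p-1}{p-q}\eta$.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $p\in[1,\infty)$.
\begin{enumerate}[(i)]
 \item Let $\mu$ be a probability measure on $[0,\infty)$ and let
 $\Phi\in\mathcal I$. With suprema taken over all scalar examples of order $p$ in
 which $\alpha=0$ and $\eta_T$ has law $\mu$, it holds that
 \[
  \sup\E[\Phi(Z^*)]\geq\int_0^1\Phi(\Psi(u))\,du,\qquad
  \sup\|Z_T\|_p=\int_0^\infty G(\lambda)^{1/p}\,d\lambda .
 \]
 If $\Phi$ is convex, then the first relation is an equality.
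 \item The factor $2$ in the tail bound in~\eqref{eq:two} cannot be decreased, even
 for scalar examples of order $p$.
 \item For all $q_1,q_2,q_3$ as in Theorem~\ref{thm:main}, the constants
 in~\eqref{eq:main.marginal} and~\eqref{eq:main.uniform} cannot be decreased, even
 for scalar examples of order $p$.
\end{enumerate}
If instead $p\in(0,1)$, then for every $x>0$ there is a scalar example of order $p$
with $\alpha=0$, $\eta_T=1$, and $\P(Z^*>x)\geq\frac12$.
\end{theorem}

\begin{proof}
Except in Step~6 we embed chains by Lemma~\ref{l:embed} with $\gamma_k=0$. For a
chain of length $n$ this gives $\alpha=0$, $\eta_T=h_n$, $Z_T=z_n$, and
$Z^*\geq z_n^*$.

\emph{Step 1: item (i).} Let $r,\eps\in(0,1)$ and $n\geq2$. Put $E_0=\Omega$ and
$E_k=\{\zeta_1\leq r,\dots,\zeta_k\leq r\}$. For $k\leq n$ let
\begin{equation}\label{eq:xi}
 \xi_k^p=\begin{cases}
  \eps+(1-\eps)/r&\text{on }E_k,\\
  \eps&\text{on }E_{k-1}\setminus E_k,\\
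  1&\text{outside }E_{k-1}.
 \end{cases}
\end{equation}
Let $\delta_1=0$ and $\delta_k=\1_{E_{k-1}}(g(r^{k-1})-g(r^{k-2}))$ for
$2\leq k\leq n$. We have $z_k=\sum_{j\leq k}\delta_j\xi_j\cdots\xi_k$, and
$G(\lambda)\leq r^{j-2}$ for $\lambda\geq g(r^{j-2})$. Hence it holds on $E_k$ that
\begin{equation}\label{eq:lower}
\begin{split}
 z_k&\geq(1-\eps)^{\frac np}\,r^{-\frac{k-1}{p}}
 \sum_{j=2}^kr^{\frac{j-2}{p}}\big(g(r^{j-1})-g(r^{j-2})\big)\\
 &\geq(1-\eps)^{\frac np}\,r^{-\frac{k-1}{p}}\int_0^{g(r^{k-1})}G(\lambda)^{\frac1p}\,d\lambda
 =(1-\eps)^{\frac np}\,\Psi(r^{k-1}).
\end{split}
\end{equation}

We add two steps in order to obtain the law $\mu$ exactly. Let $J$ be the largest
$j\leq n$ for which $E_j$ occurs, and put $\zeta_*=r^J\zeta_{J+1}$. Given $J=j<n$,
the variable $\zeta_*$ is uniform on $(r^{j+1},r^j)$, and given $J=n$ it is uniform
on $(0,r^n)$. The probabilities of these events are the lengths of these intervals.
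So $\zeta_*$ is uniform on $(0,1)$. Moreover $h_n\leq g(r^J)\leq g(\zeta_*)$. Set
$\xi_{n+1}=\xi_{n+2}=1$, $\delta_{n+1}=0$, and $\delta_{n+2}=g(\zeta_*)-h_n$. Then
$h_{n+2}$ has law $\mu$ and $z_{n+2}\geq z_n$.

By~\eqref{eq:lower},
\[
 \E[\Phi(z_n^*)]\geq\sum_{k=2}^{n-1}r^k(1-r)\,
 \Phi\big((1-\eps)^{n/p}\Psi(r^{k-1})\big).
\]
If first $\eps\to0$ and then $n\to\infty$, the right-hand side tends to
\[
 \sum_{k=2}^\infty r^k(1-r)\Phi(\Psi(r^{k-1}))
 \geq r^2\sum_{k=2}^\infty\int_{r^{k-1}}^{r^{k-2}}\Phi(\Psi(u))\,du
 =r^2\int_0^1\Phi(\Psi(u))\,du .
\]
Since $\P(E_n)=r^n$, inequality~\eqref{eq:lower} also gives
$\|z_n\|_p\geq(1-\eps)^{n/p}r^{1/p}\int_0^{g(r^{n-1})}G(\lambda)^{1/p}\,d\lambda$.
Under the same limits this tends to $r^{1/p}\int_0^\infty G(\lambda)^{1/p}\,d\lambda$.
We let $r\to1$. Together with Theorem~\ref{thm:main}(i) this proves item~(i).

\emph{Step 2: item (ii).} Let $\eps\in(0,\frac12)$ and $n=2$. Take $\delta_1=1$ and
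$\xi_2=1$. On $\{\zeta_1\leq\frac12\}$ take $\xi_1^p=2-\eps$ and $\delta_2=0$, and on
the complement take $\xi_1^p=\eps$ and $\delta_2=2$. For $x=(2-2\eps)^{1/p}$ we have
$\P(z_2^*>x)=1$. The law of $h_2$ is uniform on $\{1,3\}$, so that
$\Psi(u)=u^{-1/p}$ for $u\in[\frac12,1)$. Hence $\Leb(\Psi>x)=1/(2-2\eps)$, and
$\eps\to0$ proves item~(ii).

\medskip
For item~(iii) we write $q=q_3$. In Steps~3 to~5 we show that
\begin{equation}\label{eq:ratios}
 \sup\frac{\|z_n\|_q}{\|h_n\|_q}\geq c_{p,q},\qquad
 \sup\frac{\|z_n^*\|_q}{\|h_n\|_q}\geq C_{p,q},
\end{equation}
where the suprema run over all chains with $0<\|h_n\|_q<\infty$.

\emph{Step 3: the second ratio for $q\geq1$.} Let $s\in(q,p)$ and
$G(\lambda)=\min\{1,\lambda^{-s}\}$. For $u\in(0,1)$ we then have
\[
 g(u)=u^{-1/s},\qquad\Psi(u)=\frac{p}{p-s}\,g(u)-\frac{s}{p-s}\,u^{-1/p}.
\]
By Step~1 with $\Phi(z)=z^q$, the second supremum in~\eqref{eq:ratios} is at least
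$\|\Psi\|_{L^q(\Leb)}/\|g\|_{L^q(\Leb)}$. As $s\downarrow q$, the denominator tends to
infinity, while $u^{-1/p}$ is a fixed element of $L^q(\Leb)$. The quotient therefore
tends to $p/(p-q)$.

\emph{Step 4: the first ratio.} For $w>0$ put
$\vartheta(w)=\frac1q(pw^{p-1}-(p-q)w^p)$. Then $\vartheta(w)\to c_{p,q}^p$ as
$w\downarrow\frac{p-1}{p-q}$. Fix $w>0$ with $\vartheta(w)>0$. For $\ell>1$ put
\[
 r=\ell^{-q},\qquad\widehat w=\frac{w+\ell-1}{\ell},\qquad
 y^p=\frac{\widehat w^{\,p}-rw^p}{1-r}.
\]
By l'H\^opital's rule the last quotient tends to $\vartheta(w)$ as $\ell\downarrow1$.
So $y>0$ is well defined for $\ell$ close to $1$.

Let $r_0=1/(1+w^p)$, $E_1=\{\zeta_1\leq r_0\}$, and
$E_k=E_{k-1}\cap\{\zeta_k\leq r\}$ for $k\geq2$. Take $\delta_1=1$, and take
$\xi_1=w$ on $E_1$ and $\xi_1=1/w$ outside $E_1$. For $k\geq2$ take
\[
 \delta_k=(\ell-1)\ell^{k-2}\1_{E_{k-1}},\qquad
 \xi_k=\begin{cases}
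  w/\widehat w&\text{on }E_k,\\
  y/\widehat w&\text{on }E_{k-1}\setminus E_k,\\
  1&\text{outside }E_{k-1}.
 \end{cases}
\]
Then $\E[\xi_k^p\mid\G_{k-1}]=1$ for all $k$. By induction,
$(z_k,h_k)=(w\ell^{k-1},\ell^{k-1})$ on $E_k$. For $2\leq k\leq n$ it follows that
$(z_n,h_n)=(y\ell^{k-1},\ell^{k-1})$ on $E_{k-1}\setminus E_k$. This event has
probability $r_0r^{k-2}(1-r)$, so it contributes $K=r_0(1-r)/r$ to $\E[h_n^q]$. The
events $\Omega\setminus E_1$ and $E_n$ contribute $1-r_0$ and $r_0$. Consequently
\[
 \E[h_n^q]=1+(n-1)K,\qquad\E[z_n^q]\geq(n-1)Ky^q .
\]
We let $n\to\infty$, then $\ell\downarrow1$, and then $w\downarrow\frac{p-1}{p-q}$.
This proves the first relation in~\eqref{eq:ratios}.

\emph{Step 5: the second ratio for $q<1$.} Take a chain from Step~4 and append $n'$
steps. In these steps let $\delta_k=0$, and let the multipliers be an independent
copy of those in~\eqref{eq:xi}, with new parameters $r,\eps\in(0,1)$. Then
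$h_{n+n'}=h_n$, and independence gives
\[
 \E[(z_{n+n'}^*)^q]\geq\E[z_n^q]\,(1-\eps)^{n'q/p}
 \sum_{k=0}^{n'-1}r^k(1-r)\,r^{-kq/p}.
\]
As $\eps\to0$ and then $n'\to\infty$, the factor after $\E[z_n^q]$ tends to
$(1-r)/(1-r^{1-q/p})$. As $r\to1$ this tends to $p/(p-q)$. Together with Step~4 we
obtain the second relation in~\eqref{eq:ratios}.

\emph{Step 6: item (iii).} For $q_2=\infty$ the assertion follows
from~\eqref{eq:ratios}. Let $q_2<\infty$ and $\kappa=q/q_2$, so that
$1+\kappa=q/q_1$. Take a chain with $0<\|h_n\|_q<\infty$ and a number $m>0$, and
apply Lemma~\ref{l:embed} with $e^{\gamma_k}=(\max\{z_k^*,m\}/m)^\kappa$. Looking at
an index $k$ with $z_k=z_n^*$, we see that
$\sup_tX_t^2\geq m^{-\kappa}(z_n^*)^{1+\kappa}$. Therefore
\[
 \frac{\|\sup_tX_t^2\|_{q_1}}{\|\sup_te^{A_t}\|_{q_2}\|\eta_T\|_q}
 \geq\frac{\|z_n^*\|_q^{1+\kappa}}{\|\max\{z_n^*,m\}\|_q^{\kappa}\,\|h_n\|_q}
 \longrightarrow\frac{\|z_n^*\|_q}{\|h_n\|_q}\qquad(m\to0).
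\]
For the marginal estimate we take $\gamma_k=0$ for $k<n$ and
$e^{\gamma_n}=(\max\{z_n,m\}/m)^\kappa$. The same computation then applies to $X_T^2$
and $z_n$. Item~(iii) now follows from~\eqref{eq:ratios}.

\emph{Step 7: the case $p<1$.} Take $\delta_k=\frac1n$ and
$\xi_k^p=\frac12+\frac n2\1_{\{\zeta_k\leq1/n\}}$. Then $h_n=1$ and $z_k\geq\xi_k/n$.
So $z_n^*\geq n^{-1}(n/2)^{1/p}$ with probability at least
$1-(1-\frac1n)^n\geq\frac12$. This lower bound for $z_n^*$ tends to infinity with
$n$. Theorem~\ref{thm:optimal} is proved.
\end{proof}

Item~(i) also shows that the restriction $q_3<p$ is needed. If $\eta_T=1$, then
$\Psi(u)=u^{-1/p}$ on $(0,1)$, so there is no bound for $\|Z^*\|_q$ with $q\geq p$.
If $p>1$ and $G(\lambda)=(\lambda\log\lambda)^{-p}$ for large $\lambda$, then
$\|\eta_T\|_p<\infty$ but $\int_0^\infty G(\lambda)^{1/p}\,d\lambda=\infty$. Thus for
$p>1$ not even $\|Z_T\|_p$ can be bounded in terms of $\|\eta_T\|_p$. For a fixed law
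$\mu$ and a nonconvex $\Phi\in\mathcal I$, our results determine
$\sup\E[\Phi(Z^*)]$ only up to the factor~$2$.

\section{Applications of the optimal inequality}\label{sec:appl}

We apply Theorem~\ref{thm:main} in Subsections~\ref{ssec:path} and~\ref{ssec:BDG}.
In Subsection~\ref{ssec:discrete} we use the fact that Setting~\ref{s:scalar} allows
jumps.

\subsection{Path-dependent growth conditions}\label{ssec:path}

Hutzenthaler and Nguyen~\cite[Theorem 2.1]{HN} admit a running supremum on the
right-hand side of~\eqref{eq:growth}; for $p=1$ see~\cite{MS,Geiss}. In their
$L^q$-bound the inhomogeneity enters through its $L^p$-norm in time, and the integral
of the coefficient of the supremum is multiplied by $r^{-2}(1-r)^{-1/r}$, where
$r=q/p$. For $q\geq1$ the next corollary needs only the $L^1$-norm in time and has the
factor $(1-r)^{-1}$, as in~\cite{Geiss}. We do not claim that this exponential rate is
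optimal.

\begin{cor}\label{c:path}
Assume Setting~\ref{s:Ito} with $\alpha=0$ and let $q\in[1,p)$. Let
$\ell\colon[0,T]\to[0,\infty)$ be integrable, let $\gamma\geq0$ be a measurable
process, and assume that $\beta_t\leq\ell_t\sup_{s\leq t}V(s,X_s)+\gamma_t$ for
$t\in[0,\tau]$. Then
\[
 \Big\|\sup_{t\in[0,\tau]}V(t,X_t)\Big\|_q
 \leq\frac{p}{p-q}\exp\Big(\frac{p}{p-q}\int_0^T\ell_s\,ds\Big)
 \Big\|V(0,X_0)+\int_0^\tau\gamma_s\,ds\Big\|_q .
\]
\end{cor}

\begin{proof}
Denote the last norm by $K$; we may assume that $K<\infty$. Put
$\tau_n=\inf(\{t\colon V(t,X_t)\geq n\}\cup\{\tau\})$ and
$f(t)=\|\sup_{s\leq t\wedge\tau_n}V(s,X_s)\|_q\leq n+K$.
Inequality~\eqref{eq:main.uniform} for the stopping time $t\wedge\tau_n$ and
Minkowski's inequality give $f(t)\leq\frac{p}{p-q}(K+\int_0^t\ell_sf(s)\,ds)$. The
deterministic Gronwall inequality and monotone convergence as $n\to\infty$ prove
Corollary~\ref{c:path}.
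\end{proof}

\subsection{A Burkholder--Davis--Gundy inequality}\label{ssec:BDG}

The constant in the next corollary is less than $2\sqrt q$. Even for terminal values
of real continuous martingales the best constant is asymptotic to $2\sqrt q$ as
$q\to\infty$; see Davis~\cite{Davis} and Carlen and Kr\'ee~\cite{CK}. So the general
estimate~\eqref{eq:main.uniform} loses nothing asymptotically in this classical case.

\begin{cor}\label{c:BDG}
Let $X,a,b,\tau$ be as in Setting~\ref{s:Ito} with $O=H$, without
condition~\eqref{eq:growth}. Assume that $X_0=0$ and $\langle X_t,a_t\rangle_H\leq0$ for
$t\in[0,\tau]$. Then it holds for all $q\in[2,\infty)$ that
\[
 \Big\|\sup_{t\in[0,\tau]}\|X_t\|_H\Big\|_q
 \leq\big(\sqrt q+\sqrt{q-1}\big)
 \Big\|\Big(\int_0^\tau\|b_s\|_{\HS}^2\,ds\Big)^{1/2}\Big\|_q .
\]
\end{cor}

\begin{proof}
Let $p>q$. For $V(t,x)=\|x\|_H^2$, condition~\eqref{eq:growth} holds with $p/2$ in
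place of $p$, with $\alpha=0$, and with $\beta=(p-1)\|b\|_{\HS}^2$.
Hence~\eqref{eq:main.uniform} with $q_1=q_3=q/2\geq1$ gives the assertion with the
constant $(p(p-1)/(p-q))^{1/2}$. For $p=q+\sqrt{q(q-1)}$ this equals
$\sqrt q+\sqrt{q-1}$, which proves Corollary~\ref{c:BDG}.
\end{proof}

\subsection{Recursions in discrete time}\label{ssec:discrete}

For $p=1$, discrete counterparts of the results discussed in the introduction are due
to Kruse and Scheutzow~\cite{KS} and to Geiss and Scheutzow~\cite{GS}. The next
corollary covers every order $p\geq1$.

\begin{cor}\label{c:discrete}
Let $p\in[1,\infty)$, $q\in(0,p)$, $n\in\N$. Let $z_0,\dots,z_n$ be nonnegative and
adapted to a filtration $(\G_k)$, and let $\delta_1,\dots,\delta_n$ be nonnegative and
predictable. Assume that $\E[z_k^p\mid\G_{k-1}]\leq(z_{k-1}+\delta_k)^p$ for all
$k\in\{1,\dots,n\}$, and put $h=z_0+\delta_1+\dots+\delta_n$. Then
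\[
 \|z_n\|_q\leq c_{p,q}\|h\|_q,\qquad
 \Big\|\max_{k\leq n}z_k\Big\|_q\leq C_{p,q}\|h\|_q,
\]
and these are the best constants which do not depend on $n$.
\end{cor}

\begin{proof}
Let $T=n$ and let $\mathbb F_t$ be the augmentation of $\G_{\lfloor t\rfloor}$. Let
$\eta$ start at $z_0$ and have slope $\delta_k$ on $[k-1,k]$. Put
$Z_t=z_{k-1}+(t-k+1)\delta_k$ for $t\in[k-1,k)$ and $Z_n=z_n$. The process
\[
 M_t=\sum_{1\leq k\leq t}\big(z_k^p-\E[z_k^p\mid\G_{k-1}]\big)
\]
is a local martingale, because the conditional expectations are finite and
predictable. The assumption implies~\eqref{eq:Z}, so Proposition~\ref{p:moments} gives
both estimates. Their optimality follows from~\eqref{eq:ratios}.
Corollary~\ref{c:discrete} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J.~Az\'ema and M.~Yor.
Une solution simple au probl\`eme de Skorokhod.
In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721, 90--115.
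Springer, 1979.

\bibitem{BD} D.~Blackwell and L.~E. Dubins.
A converse to the dominated convergence theorem.
\emph{Illinois J. Math.}, 7:508--514, 1963.

\bibitem{CK} E.~Carlen and P.~Kr\'ee.
$L^p$ estimates on iterated stochastic integrals.
\emph{Ann. Probab.}, 19:354--368, 1991.

\bibitem{Davis} B.~Davis.
On the $L^p$ norms of stochastic integrals and other martingales.
\emph{Duke Math. J.}, 43:697--704, 1976.

\bibitem{Geiss} S.~Geiss.
Sharp convex generalizations of stochastic Gronwall inequalities.
arXiv:2112.05047, 2021.

\bibitem{GS} S.~Geiss and M.~Scheutzow.
Sharpness of Lenglart's domination inequality and a sharp monotone version.
arXiv:2101.10884, 2021.

\bibitem{HHM} A.~Hudde, M.~Hutzenthaler, and S.~Mazzonetto.
A stochastic Gronwall inequality and applications to moments, strong completeness,
strong local Lipschitz continuity, and perturbations.
arXiv:1903.08727, 2019.

\bibitem{HTN} V.~T. Hue, N.~K. Tran, and H.-L. Ngo.
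Strong convergence rate of Euler--Maruyama approximations in temporal-spatial
H\"older-norms for L\'evy-driven stochastic differential equations.
arXiv:2604.25964, 2026.

\bibitem{HN} M.~Hutzenthaler and T.~A. Nguyen.
A path-dependent stochastic Gronwall inequality and strong convergence rate for
stochastic functional differential equations.
arXiv:2206.01049, 2022.

\bibitem{KS} R.~Kruse and M.~Scheutzow.
A discrete stochastic Gronwall lemma.
arXiv:1601.07503, 2016.

\bibitem{Lenglart} E.~Lenglart.
Relation de domination entre deux processus.
\emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:171--179, 1977.

\bibitem{MS} S.~Mehri and M.~Scheutzow.
A stochastic Gronwall lemma and well-posedness of path-dependent SDEs driven by
martingale noise.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 18:193--209, 2021.

\bibitem{MN} I.~Meilijson and A.~N\'adas.
Convex majorization with an application to the length of critical paths.
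\emph{J. Appl. Probab.}, 16:671--677, 1979.

\bibitem{RY} D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{Scheutzow} M.~Scheutzow.
A stochastic Gronwall lemma.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 16(2):1350019, 2013.

\bibitem{Wang} G.~Wang.
Sharp inequalities for the conditional square function of a martingale.
\emph{Ann. Probab.}, 19:1679--1688, 1991.

\bibitem{XZ} L.~Xie and X.~Zhang.
Ergodicity of stochastic differential equations with jumps and singular coefficients.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:175--229, 2020.

\end{thebibliography}

\end{document}
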